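\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atrs}{\mathsf{ATR_0^{set}}}
\newcommand{\kp}{\mathsf{KP}}
\newcommand{\kpi}{\mathsf{KPi}}
\newcommand{\kpm}{\mathsf{KPM}}
\newcommand{\Rf}{\mathsf R}
\newcommand{\Ba}{\mathsf B}
\newcommand{\J}{\mathbb J}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\pr}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\res}{\mathord{\restriction}}
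\newcommand{\call}{\mathsf{call}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\cat}{\mathbin{{}^\frown}}

\title{Recursion on Dilators and Reflecting Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Freund and Weiermann have characterized the existence of admissible sets by the totality of a functor that is defined by recursion on dilators. We show that this method of J.-Y.~Girard reaches every level of first-order reflection, once the recursion carries a parameter of finite type. A single recursion equation without collapsing functions yields computable functors $\J_2,\J_3,\ldots$ from predilators to linear orders. We prove that $\J_n$ maps all dilators to well orders precisely if every set lies in a transitive model of $\kpi$ with $\Pi_n$-reflection. The supremum of the order types of the $\J_n(\omega)$ is the proof-theoretic ordinal of Kripke-Platek set theory with full reflection. Variants of the functors characterize the existence of transitive models of $\kpm$ and of $\beta$-models of $\Sigma^1_n$-dependent choice.
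\end{abstract}

\maketitle

\section{Introduction}

Many set existence axioms are equivalent to well-ordering principles, which state that an explicit construction preserves well-foundedness. The constructions that act on linear orders are typically dilators in the sense of J.-Y.~Girard~\cite{girard}, i.\,e., functors on well orders that commute with direct limits and pullbacks. They can only account for $\Pi^1_2$-statements. The assertion that every countable set lies in a transitive model of a given theory has complexity~$\Pi^1_3$. It calls for a construction whose input is itself a dilator.

M.~Rathjen has proposed to characterize the existence of such models in this way (see~\cite{rathjen-wop}). For admissible sets, A.~Freund~\cite{freund-bh,freund-computable} did so by relativizing the Bachmann-Howard ordinal, and Freund and Rathjen~\cite{freund-rathjen} extended the result to iterated $\Pi^1_1$-comprehension. Girard's much older plan was to use recursion on dilators in place of collapsing functions. It has been carried out by J.~Aguilera, Freund and A.~Weiermann, for a functor~$\J$ of P.~P\"appinghaus~\cite{paepp-J}. Their base theory $\atrs$ is S.~Simpson's set-theoretic version of $\mathsf{ATR}_0$, in which all sets are countable.

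\begin{theorem}[\cite{afw}]\label{thm:afw}
Over $\atrs$, every set lies in an admissible set if and only if the functor $\J$ is total.
\end{theorem}

How far does Girard's method go? Ordinal analysis has long since advanced from Kripke-Platek set theory~$\kp$ to the theories $\kpi$ and $\kpm$ of recursively inaccessible and recursively Mahlo universes~\cite{jaeger-pohlers,rathjen-kpm}, and on to $\Pi_3$-reflection~\cite{rathjen-reflection} and full first-order reflection~\cite{stegert,arai}. Each step has required more intricate collapsing functions. The theory of dilators has not kept pace. Girard and J.~Vauzeilles~\cite{girard-vauzeilles} have used it to describe the first recursively inaccessible and Mahlo ordinals. On the proof-theoretic side, P\"appinghaus~\cite{paepp-T} has related $\kp$ to the ptykes (higher-type analogues of dilators) that are definable in a version of G\"odel's~$\mathsf T$, and H.~Jeon~\cite{jeon} has recently given a functorial analysis of~$\kp$. Jeon raises the question whether the functorial approach remains effective much beyond this theory, recalling Rathjen's assessment~\cite[p.~475]{rathjen-advances} that dilators do not suffice to go past admissible proof theory. We are not aware of an analogue of Theorem~\ref{thm:afw} for any of the stronger theories that were just listed.

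The present paper provides such an analogue for all of them. We keep the recursion on dilators and only raise the type of its parameter. A functional of level~$0$ is a linear order, and a functional of level $n+1$ is a continuous map from functionals of level~$n$ to linear orders. The levels are cumulative, sums are formed pointwise, and each functional $x$ has a projection $\pr xn$ to level~$n$ (see Section~\ref{sect:functionals}). For a dilator~$D$, put $D^y(X)=D(\pr y0+X)$. Following Girard's classification of dilators, we define a linear order $\K(D,x)$ by
\begin{align*}
\K(0,x)&=0,\\
\K(D+1,x)&=\K(D,x)+x\big(\lambda y.\,\K(D^y,x+y)\big)+\omega,\\
\K\big(\textstyle\sum_{\alpha<\mu}D_\alpha,x\big)&=\textstyle\sup_{\nu<\mu}\K\big(\sum_{\alpha<\nu}D_\alpha,x\big)&&\text{for a limit }\mu,\\
\K(D+E,x)&=\K(D,x)&&\text{for connected }E\neq1.
\end{align*}
Definition~\ref{def:K} condenses these clauses into one equation. The summand $E$ in the last clause contributes only after a shift $E^y$ has split off constant summands. Next, we let a functional supply the length of its own recursion, by setting
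\begin{equation*}
\LL(x)=\K\big(\pr x1^*,x\big)\qquad\text{with}\qquad D^*(X)=\omega\cdot\big(D(X+\omega)+1\big).
\end{equation*}
The restriction of $\LL$ to arguments of level~$n$ is a functional $\LL_n$ of level~$n+1$. We feed it back into the recursion and put
\begin{equation*}
\J_n(D)=\K(D,\LL_n).
\end{equation*}
The order $\J_n(D)$ can be computed from~$D$, so only its well-foundedness is at issue. We can now state the main result.

\begin{theorem}\label{thm:main}
For each $n\geq2$, the following are equivalent over $\atrs$:
\begin{enumerate}[label=(\roman*)]
\item every set lies in a transitive model of $\kpi$ with $\Pi_n$-reflection,
\item the functor $\J_n$ is total, i.\,e., the order $\J_n(D)$ is well-founded for every dilator~$D$.
\end{enumerate}
\end{theorem}

For $n=2$, statement~(i) amounts to the existence of recursively inaccessible ordinals relative to any real. For $n\geq3$, it amounts to the existence of $\Pi_n$-reflecting ordinals~\cite{richter-aczel} relative to any real. Some functor with the property from the theorem could be obtained from a search tree for models. The point is that the definition of $\J_n$ mentions neither formulas nor models. Its values also have the right size:

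\begin{theorem}\label{thm:ordinal}
For $n\geq2$, the order type of $\J_n(\omega)$ is the proof-theoretic ordinal of $\aca$ with $\beta$-model reflection for $\Pi^1_{n+1}$-formulas. The supremum of these order types is the proof-theoretic ordinal of $\kp$ with full first-order reflection.
\end{theorem}

Here the proof-theoretic ordinal of a theory is the supremum of the primitive recursive well orders that it proves to be well-founded. We do not give a direct translation between our orders and the notation systems of~\cite{stegert,arai}.

Both theorems are instances of a general result on $\K$ (Theorem~\ref{thm:general}). Another instance characterizes models of $\kpm$ (Remark~\ref{rmk:mahlo}). If $\pr x1$ is replaced by a higher projection in the definition of~$\LL$, one obtains functors on dilators that characterize $\beta$-models of $\Sigma^1_n$-dependent choice (Corollary~\ref{cor:all}).

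The implication from (i) to (ii) is proved in Section~\ref{sect:functors}. For the converse, we derive reflection from a form of bar induction (Section~\ref{sect:reflection}). This step rests on a known idea: it is close to Girard's $\beta$-completeness theorem and to Freund's result~\cite{freund-reflection} that reflection is equivalent to induction over well-founded classes. The main task is to bound all uses of logic and bar induction by one fixed recursion. To this end, we introduce a realizability interpretation in which a refutation produces a descending sequence, while a functional predicts the order in which this sequence lies (Sections~\ref{sect:realizability} and~\ref{sect:bounding}). We borrow tests from J.-L.~Krivine's classical realizability~\cite{krivine} and step indices from~\cite{appel-mcallester}. The use of ordinal measures for functionals is in the spirit of W.~Howard~\cite{howard}, and our realizer for bar induction is a relative of bar recursion~\cite{spector,bbc}.

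\section{Preliminaries~I: Reflection and $\beta$-Models}\label{sect:reflection}

In this section, we translate reflection into second-order arithmetic and reduce it to a principle about infinite chains. Our reference for second-order arithmetic is~\cite{simpson}. We use variables for sets and for functions from $\N$ to~$\N$. Throughout the paper, the indices $m$ and $n$ are numbers in the metatheory.

For $m\geq1$, a $\beta_m$-model is a countable coded $\omega$-model that agrees with the universe on all $\Sigma^1_m$-statements with parameters from the model. For $m=1$, one speaks of $\beta$-models. Being a $\beta_m$-model is a $\Pi^1_m$-property, which is preserved under unions of increasing sequences. All $\beta$-models satisfy $\mathsf{ATR}_0$, and $\Pi^1_1$-comprehension holds precisely if every set lies in a $\beta$-model (see Sections~VII.2 and~VII.7 of~\cite{simpson}).

\begin{definition}
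For $1\leq m<n$, the theory $\Rf^m_n$ extends $\aca$ by the following axiom for each $\Pi^1_{n+1}$-formula $\theta(Z)$: if $\theta(Z)$ holds, then $Z$ lies in a $\beta_m$-model of~$\theta(Z)$. We write $\Rf_n$ for~$\Rf^1_n$.
\end{definition}

By means of a universal formula, $\Rf^m_n$ can be axiomatized over $\aca$ by one $\Pi^1_{n+2}$-sentence. The theory $\Rf^{n-1}_n$ coincides with $\Sigma^1_n\text{-}\mathsf{DC}_0$ (see Section~VII.7 of~\cite{simpson}). A reader who is only interested in Theorems~\ref{thm:main} and~\ref{thm:ordinal} may take $m=1$ everywhere.

We include infinity and the full foundation scheme in~$\kp$. The theory $\kpi$ adds that every set lies in an admissible set. The scheme of $\Pi_n$-reflection says that any true $\Pi_n$-statement holds in a transitive set that contains its parameters. For $n\geq3$, it implies $\kpi$ over~$\kp$. The following lemma collects standard facts.

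\begin{lemma}\label{lem:set-theory}
(a) For $n\geq2$, the theory $\atrs$ proves that statement~(i) of Theorem~\ref{thm:main} holds precisely if every subset of $\N$ lies in a $\beta$-model of~$\Rf_n$.

(b) The theory $\bigcup_{n\geq2}\Rf_n$ has the same proof-theoretic ordinal as $\kp$ with full reflection.
\end{lemma}
\begin{proof}
Simpson interprets $\atrs$ in $\mathsf{ATR}_0$ by means of well-founded trees. Under this interpretation, $\Pi_n$-formulas correspond to $\Pi^1_{n+1}$-formulas, and transitive models of $\atrs$ correspond to $\beta$-models \cite[Section~VII.3]{simpson}. As $\atrs$ has a finite $\Pi_2$-axiomatization, it can be reflected along with any given formula. So $\Pi_n$-reflection is equivalent to $\Rf_n$ over~$\atrs$. It implies $\Delta_0$-collection and, via $\Pi^1_1$-comprehension, the existence of admissible sets. The foundation scheme holds in transitive models and also follows from full reflection. This proves both claims when the axiom of countability is added to the set theories.

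To remove this axiom, we work in $\kpi$ with $\Pi_n$-reflection and fix $X\subseteq\N$. The axioms are preserved when we pass to $L[X]$. Now restrict to the sets that are hereditarily countable in~$L[X]$. This either changes nothing or yields the structure $L_{\omega_1}[X]$ as computed in $L[X]$, which satisfies $\kpi$ and full reflection. Well-foundedness is absolute for the resulting class, since $\kpi$ proves that well orders are isomorphic to ordinals.
\end{proof}

We identify numbers with finite sequences of numbers, write $s*k$ for the extension of $s$ by~$k$, and put $f\res j=\langle f(0),\ldots,f(j-1)\rangle$. A function $f$ codes a sequence of functions $(f)_i$, where $f(j)$ codes the tuple $(f)_0(j),(f)_1(j-1),\ldots,(f)_j(0)$ under a primitive recursive bijection. So $f\res j$ carries the same information as the sequences $(f)_i\res(j-i)$ for $i<j$.

\begin{definition}\label{def:chain}
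Consider formulas $W(s,g,g')$ and $\psi(s,g)$, possibly with parameters. A $W$-chain consists of functions $a$ and $f$ such that $W(a\res(i+1),(f)_i,(f)_{i+1})$ holds for all~$i$. We call $\psi$ an invariant for $W$ if we have $\psi(\langle\rangle,g)$ for all $g$ as well as
\begin{equation*}
\forall s,g\,\big(\psi(s,g)\to\exists k,g'\,(W(s*k,g,g')\land\psi(s*k,g'))\big).
\end{equation*}
\end{definition}

The construction of a reflecting model can be put into this form.

\begin{lemma}\label{lem:henkin}
Consider $1\leq m<n$ and a $\Pi^1_{n+1}$-formula $\theta(Z)$. There are a $\Pi^1_m$-formula $W$ and a $\Pi^1_{n-1}$-formula $\psi$ with parameter $Z$ such that $\aca$ proves:
\begin{enumerate}[label=(\alph*)]
\item If $\theta(Z)$ holds and every set lies in a $\beta_m$-model, $\psi$ is an invariant for~$W$.
\item If there is a $W$-chain, then $Z$ lies in a $\beta_m$-model of~$\theta(Z)$.
\end{enumerate}
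\end{lemma}
\begin{proof}
We suppress $Z$ and write $\theta=\theta_{n+1}$, where $\theta_0$ is arithmetical and $\theta_{l+1}(\mathbf X)$ is $\forall Y\neg\theta_l(\mathbf X,Y)$. We will build models $M_0,M_1,\ldots$ and use the pair $(i,k)$ as a name for the $k$-th set of~$M_i$. A task is an expression $\theta_l(\mathbf X)$ with $1\leq l\leq n$ and names~$\mathbf X$. Enumerate all tasks by indices $i\geq1$, so that task~$i$ refers only to models before~$M_i$. Consider a finite sequence of models~$M_i$, together with a claim for each of its indices $i\geq1$. We call it legal if the following holds:
\begin{enumerate}[label=(\arabic*)]
\item Each $M_i$ is a $\beta_m$-model that contains $Z$ and all sets from the earlier models.
\item If task $i$ is $\theta_l(\mathbf X)$, then claim $i$ is $\theta_{l-1}(\mathbf X,Y)$ for a name $Y$ from~$M_i$, or we have $l<n$ and claim $i$ is $\theta_l(\mathbf X)$ itself.
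\item No two claims have the forms $\theta_{l+1}(\mathbf X)$ and $\theta_l(\mathbf X,Y)$.
\item All claims $\theta_l(\mathbf X)$ with $l\leq1$ are true.
\end{enumerate}
This is a $\Pi^1_m$-property. Let $W(s,g,g')$ say that $g'$ codes a legal sequence of length~$|s|$, which extends the sequence coded by $g$ in case $|s|>1$. Let $\psi(s,g)$ say that $s$ is empty or that $g$ codes a legal sequence of length $|s|$ in which all claims are true.

For (a), we choose a true claim for the next task and a $\beta_m$-model that contains the previous data and the new witness~$Y$, if there is one. When the task is $\theta_n(X)$, a witness exists because $\theta$ holds.

For (b), note that a $W$-chain yields an infinite sequence with (1) to~(4). The union $M$ of its models is a $\beta_m$-model. We show that $M$ satisfies each claim $\theta_l(\mathbf X)$, by external induction on~$l$. For $l\leq1$, this follows from~(4). For $l\geq2$, take any name~$Y$. By~(3), the task $\theta_{l-1}(\mathbf X,Y)$ is not a claim. So some $\theta_{l-2}(\mathbf X,Y,Y')$ is a claim. It holds in~$M$, which means that $\theta_{l-1}(\mathbf X,Y)$ fails in~$M$. The same argument shows that $M$ satisfies $\theta_{n+1}$, since no $\theta_n(Y)$ is a claim.
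\end{proof}

\begin{corollary}[$\aca$]\label{cor:chain-reflection}
Let $1\leq m<n$. Assume that there is a $W$-chain for every $\Pi^1_m$-formula $W$ that has a $\Pi^1_{n-1}$-invariant. Then $\Rf^m_n$ holds.
\end{corollary}
\begin{proof}
With a trivial invariant, the assumption yields dependent choice for $\Pi^1_m$- and hence for $\Sigma^1_{m+1}$-formulas. This implies strong $\Sigma^1_m$-dependent choice, so that every set lies in a $\beta_m$-model (see Section~VII.6 and Theorem~VII.7.4 of~\cite{simpson}). Now apply the lemma.
\end{proof}

\section{Preliminaries~II: Functionals over Linear Orders}\label{sect:functionals}

In this section, we set up a concrete substitute for Girard's ptykes. All orders are realized as subsets of~$\Q$, so that continuity can take the place of functoriality. The latter will be recovered in Proposition~\ref{prop:functor}.

Let $\D_0$ be the power set of~$\Q$. Let $\D_{n+1}$ consist of the Scott-continuous maps from $\D_n$ to~$\D_0$. We write $\subseteq$ for the pointwise order and $0$ for the least element. The constant maps embed $\D_0$ into~$\D_1$, with projection $x\mapsto x(0)$. Precomposition with one projection (embedding) yields the next embedding (projection). By D.~Scott's inverse limit construction~\cite{scott}, all $\D_n$ lie in a lattice $\D$ that can be identified with the space of continuous maps from $\D$ to~$\D_0$. Its elements are called functionals. The projections $x\mapsto\pr xn\in\D_n$ satisfy
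\begin{equation*}
\pr x0=x(0),\qquad\pr x{n+1}(y)=x(\pr yn),\qquad\pr xn\subseteq\pr x{n+1}\subseteq x.
\end{equation*}

These lattices are effectively presented domains (see~\cite{domains}). In second-order arithmetic, an element of such a domain is coded by the set of compact elements below it. It is called computable if this set is computably enumerable. Application, abstraction and least fixed points are given by enumeration operators. They thus preserve computability, are available in $\aca$ and are absolute for its $\omega$-models.

\begin{definition}
An element of $\D_0$ is total if it is well-ordered. An element $x$ of $\D_{n+1}$ is total if $x(y)$ is well-ordered for every total $y\in\D_n$.
\end{definition}

Totality in $\D_n$ is a $\Pi^1_{n+1}$-property. By induction on~$n$, the embeddings and projections preserve it. So it does not matter in which $\D_n$ a functional is considered.

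Fix a computable order embedding $\langle\cdot,\cdot\rangle$ from the lexicographic order on $\Q\times\Q$ into~$\Q$. For $X\subseteq\Q$, we put $q\star X=\{\langle q,q'\rangle\mid q'\in X\}$ and $X\res q=\{q'\in X\mid q'<q\}$ as well as
\begin{equation*}
\textstyle\sum_{q\in X}Y_q=\bigcup_{q\in X}q\star Y_q,\qquad X+Y=(0\star X)\cup(1\star Y),\qquad\omega\cdot X=\sum_{q\in X}\omega.
\end{equation*}
Here $\omega$ is the subset $\N$ of~$\Q$, and a number $k$ is identified with the order $\omega\res k$. The operations extend pointwise to functionals, and they commute with the projections. For functionals $D$ and~$y$, we define
\begin{equation*}
D^y=\lambda z.\,D(y+z)\qquad\text{and}\qquad D^*=\lambda z.\,\omega\cdot(D(z+\omega)+1).
\end{equation*}
Both lie in $\D_m$ when $D$ does. With $\iota_0(y)=0\star y$ and $\iota_{i+1}(y)=1\star\iota_i(y)$, iterated shifts satisfy
\begin{equation}\label{eq:shifts}
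D^{y_0\cdots y_{\nu-1}}(0)=D\big(y_0+(\cdots+(y_{\nu-1}+0))\big)=D\big(\textstyle\bigcup_{i<\nu}\iota_i(y_i)\big).
\end{equation}

\begin{lemma}[$\aca$]\label{lem:total-ops}
If $x,y,D\in\D_n$ are total, then so are $x+y$, $D^y$, $D\res q$ and~$D^*$. If $y_0,y_1,\ldots\in\D_n$ are total, then so is $\bigcup_{i\in\N}\iota_i(y_i)$.
\end{lemma}
\begin{proof}
Evaluate at a total argument, and use that a well-ordered sum of well orders is well-ordered. For the last claim, note that all values of $\iota_i$ lie below those of~$\iota_{i+1}$.
\end{proof}

For predilators and their coding in second-order arithmetic, we refer to~\cite{freund-computable} and to Section~3 of~\cite{afw}. When $D$ is a predilator and $X$ is a subset of~$\Q$, we can view $D(X)$ as the set of all elements of $D(\Q)$ whose finite support lies in~$X$. After choosing an embedding $\eta\colon D(\Q)\to\Q$, we represent $D$ by the functional $X\mapsto\eta[D(X)]$ in~$\D_1$. This functional is total precisely when $D$ is a dilator. If $D\in\D_1$ represents a dilator, then so does~$D^*$.

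\section{The Functors $\J_n$}\label{sect:functors}

In this section, we give the official definition of our functors and show that they are total in the presence of suitable models.

\begin{definition}\label{def:K}
Let $\K\colon\D\times\D\to\D_0$ be the least continuous map with
\begin{equation*}
\K(D,x)=\sum_{q\in D(0)}\Big(x\big(\lambda y.\,\K(D^y\res q,x+y)\big)+\omega\Big).
\end{equation*}
For $1\leq m<n$ and $D\in\D_1$, we put
\begin{equation*}
\LL^m=\lambda x.\,\K(\pr xm^*,x),\qquad\LL^m_n=\pr{\LL^m}{n+1},\qquad\J^m_n(D)=\K(D,\LL^m_n).
\end{equation*}
The superscript $m=1$ is omitted.
\end{definition}

All these maps are computable. Note that $\K(D\res q,x)$ is the initial segment of $\K(D,x)$ that consists of the summands with index below~$q$. When $D$ is a dilator, the elements of $D(0)$ correspond to the connected components that are equal to~$1$. This yields the four clauses from the introduction.

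The next result justifies our use of the word `functor'. It shows, in particular, that the order type of $\J^m_n(D)$ does not depend on the representation of~$D$. It plays no other role in our proofs.

\begin{proposition}\label{prop:functor}
The map $\J^m_n$ extends to a functor from countable predilators to linear orders, which preserves countable direct limits and pullbacks.
\end{proposition}
\begin{proof}
Only finitely many levels are involved in the definition of~$\J^m_n$. It can thus be written as a simply typed $\lambda$-term with least fixed points, over the constants $0,1,\omega,+$ and the operation $\Sigma(D,G)=\sum_{q\in D(0)}G(D\res q)$.

Order $\Q^k$ by strict inequality in all coordinates. Our term can also be interpreted over the base domain of all chains in~$\Q^k$, with numbers on the diagonal and coordinatewise pairing. Let $\pi\colon\Q^k\to\Q^l$ be a map that selects or repeats coordinates. Consider the relation $\pi[X]=Y$ between chains, and lift it to higher types by demanding that related arguments have related values. Since $\pi$ is an embedding on each chain, the relation is respected by the constants and by~$\Sigma$. It holds between the least elements and is closed under increasing unions. Hence the two interpretations of our term are related.

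The chains in $\Q^2$ are the isomorphisms $p\colon X\to Y$ between subsets of~$\Q$. A natural isomorphism $\mu\colon D\Rightarrow E$ yields the continuous map $p\mapsto E(p)\circ\mu_X$ on such chains. Applying our term to it, we get an isomorphism from $\J^m_n(D)$ to $\J^m_n(E)$, as the two projections $\Q^2\to\Q$ show. The diagonal $\Q\to\Q^2$ and the projections $\Q^3\to\Q^2$ show that identities and compositions are preserved. Any natural transformation is an isomorphism followed by the inclusion of a sub-predilator (see Section~3 of~\cite{afw}). Since our term is monotone in all interpretations, we obtain a functor. It preserves direct limits by continuity.

For pullbacks, we lift the ternary relation $X_2=X_0\cap X_1$ in the same way. It is again respected by the constants and by~$\Sigma$. Sub-predilators $D_0$ and $D_1$ of a given predilator satisfy $(D_0\cap D_1)(X_0\cap X_1)=D_0(X_0)\cap D_1(X_1)$, due to the existence of supports. We can conclude $\J^m_n(D_0\cap D_1)=\J^m_n(D_0)\cap\J^m_n(D_1)$.
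\end{proof}

In the following, $x$ needs to be total only inside a model, while $D$ must be total in the universe.

\begin{proposition}[$\aca$]\label{prop:total}
Let $n\geq2$ and $x\in\D_n$.

(a) If $x$ is total, then $\K(k,x)$ is well-ordered, for each standard number~$k$.

(b) Let $D\in\D_m$ be total. If some $\beta_m$-model contains $D$ and $x$ and satisfies `$x$ is total', then $\K(D,x)$ is well-ordered.
\end{proposition}
\begin{proof}
Call $(E,z)\in\D_m\times\D_n$ bad if $E$ and $z$ are total while $\K(E,z)$ is ill-founded. In this case, the summand for some $q\in E(0)$ is ill-founded, as $E(0)$ is well-ordered. Since $z$ is total, the projection of $\lambda y.\,\K(E^y\res q,z+y)$ to $\D_{n-1}$ cannot be total. So there is a total $y\in\D_{n-2}$ such that $(E^y\res q,z+y)$ is bad again. Part~(a) follows by external induction on~$k$.

For~(b), let $M$ be the given model, and assume that $\K(D,x)$ is ill-founded. Then $(D,x)$ is bad in~$M$, as $\Pi^1_{m+1}$-statements are downward absolute. We repeat the previous step inside~$M$. By choosing least indices, which is arithmetical in~$M$, we get infinite sequences of rationals $q_i$ and of functionals $y_i$ that are total in~$M$. Due to~\eqref{eq:shifts}, we have
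\begin{equation*}
q_0>q_1>\ldots\quad\text{in}\quad D(Y)\quad\text{for}\quad Y=\textstyle\bigcup_{i\in\N}\iota_i(\pr{y_i}{m-1}).
\end{equation*}
Each $\pr{y_i}{m-1}$ is total in the universe, because this is a $\Pi^1_m$-statement. So $Y$ is total by Lemma~\ref{lem:total-ops}. This contradicts the totality of~$D$.
\end{proof}

\begin{corollary}\label{cor:total}
The theory $\Rf^m_n$ proves that $\LL^m_n$ is total. Provably in $\aca$, the order $\J^m_n(D)$ is thus well-founded for any dilator $D$ that lies in a $\beta$-model of~$\Rf^m_n$.
\end{corollary}
\begin{proof}
Given a total $x\in\D_n$, reflect this $\Pi^1_{n+1}$-property to a $\beta_m$-model, and apply part~(b) with $D=\pr xm^*$. For the second claim, apply part~(b) to $D\in\D_1$ and $x=\LL^m_n$.
\end{proof}

\section{Realizability by Descending Sequences}\label{sect:realizability}

In this section, we present second-order arithmetic in a language that has $\Sigma^0_1$-statements as its atoms. We then define realizers for this language and say what it means that a functional bounds them.

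The language $\mathcal L$ has number and function variables. Its number terms are built from number variables by primitive recursive functions. The only function terms are variables. For each primitive recursive relation $P$, there are atoms $A(\mathbf t,\mathbf f)$ with the intended meaning $\exists i\,P(i,\mathbf t,\mathbf f\res i)$. We say that the atom is \emph{verified} at stage $i$ if $P(i,\mathbf t,\mathbf f\res i)$ holds. It is \emph{pending} at stage $j$ if it is not verified at any stage $i\leq j$. We fix an atom $\bot$ that is never verified. An atom has \emph{bound} $t$ if $P$ includes the condition $i=t$. Such an atom expresses a primitive recursive property of $\mathbf f\res t$ and numbers. The formulas of $\mathcal L$ are generated by the single clause
\begin{equation}\label{eq:formula}
\varphi=\forall\mathbf v\,(\chi_1\to\cdots\to\chi_p\to A),
\end{equation}
where the $\chi_l$ are formulas, $A$ is an atom and $\mathbf v$ may contain variables of both sorts. The \emph{level} of $\varphi$ is the least number above the levels of all~$\chi_l$. In particular, it is zero for $p=0$. Validity and entailment refer to classical two-sorted logic, in which $\bot$ is false and the other atoms are uninterpreted. Up to logical equivalence, the formulas are closed under all connectives and quantifiers.

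\begin{definition}
The theory $\Ba$ consists of the universal closures of the following:
\begin{enumerate}[label=(B\arabic*)]
\item $L_1\to\cdots\to L_p\to A$, where each $L_l$ is an atom with a bound or the negation of one. We require a term $t$ for which primitive recursive arithmetic proves that all these bounds are at most~$t$, and that $A$ is verified at some stage $i\leq t$ if all $L_l$ hold.
\item $A\to\forall i,\mathbf s\,(A^\circ\to\bot)\to\bot$, where $A$ is the atom for $\exists i\,P(i,\mathbf t,\mathbf f\res i)$ and $A^\circ$ is the atom with bound $i$ that expresses $\mathbf s=\mathbf f\res i\land P(i,\mathbf t,\mathbf s)$.
\end{enumerate}
\end{definition}

These sentences have level at most two. The scheme (B1) yields all quantifier-free theorems of primitive recursive arithmetic. Together with (B2), it shows that each function has unique and coherent initial segments of all lengths, and that each atom is equivalent to its intended meaning. Over~$\Ba$, we can thus view $\mathcal L$ as the usual language of second-order arithmetic, where sets are given as the zero sets of functions. In this context, $\aca$ is understood to include $\Ba$ and the statement that each set which is the graph of a total function comes from a function. By Kleene's normal form theorem, each $\Pi^1_{l+1}$-formula is then equivalent over $\aca$ to a formula of level~$l$.

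A sequent $\Gamma\Rightarrow\Delta$ consists of a finite list $\Gamma$ of formulas and a finite set $\Delta\ni\bot$ of atoms. We use a calculus with just one rule. Take a formula $\varphi$ from $\Gamma$ as in~\eqref{eq:formula}, which is called principal, and terms $\mathbf t$ with $A(\mathbf t)\in\Delta$. Write $\chi_l(\mathbf t)=\forall\mathbf v_l(\Xi_l\to B_l)$ with fresh variables~$\mathbf v_l$, where $\Xi_l$ is a list of formulas. The rule is
\begin{equation*}
\frac{\Gamma,\Xi_1\Rightarrow\Delta,B_1\qquad\cdots\qquad\Gamma,\Xi_p\Rightarrow\Delta,B_p}{\Gamma\Rightarrow\Delta}.
\end{equation*}
For $p=0$, it yields a derivation of height one. As usual for cut-free calculi, completeness is proved by saturation.

\begin{lemma}\label{lem:complete}
If $\Gamma$ entails $\bigvee\Delta$, then $\Gamma\Rightarrow\Delta$ is derivable.
\end{lemma}
\begin{proof}
Start with an underivable sequent. Go through all pairs $(\varphi,\mathbf t)$, visiting each infinitely often. Whenever the rule applies, pass to an underivable premise. Let $\Gamma_\infty$ and $\Delta_\infty$ be the resulting unions. In the term model, declare that an atom is false precisely when it lies in~$\Delta_\infty$. Then each $\varphi\in\Gamma_\infty$ is true, by induction on its level. Indeed, if $A(\mathbf t)$ is false, we have $\Xi_l\subseteq\Gamma_\infty$ and $B_l\in\Delta_\infty$ for some~$l$, so that $\chi_l(\mathbf t)$ is false.
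\end{proof}

Let $\Q^{\leq\omega}$ and $\N^{\leq\omega}$ be the domains of finite and infinite sequences, ordered by extension. A valuation $e$ assigns numbers to number variables and elements of $\N^{\leq\omega}$ to function variables. We write $|e|\geq j$ if all these sequences have length at least~$j$. In this case, $e$ determines whether an atom is pending at stage~$j$.

A \emph{realizer} for the formula $\varphi$ from~\eqref{eq:formula} is a continuous map $r$ that takes a valuation $v$ of $\mathbf v$ and realizers $\mathbf r=(r_1,\ldots,r_p)$ for $\chi_1,\ldots,\chi_p$ to a sequence $r(v,\mathbf r)\in\Q^{\leq\omega}$. The realizers for $\varphi$ form an effectively presented domain. Its least element is called the empty realizer. The operations $q\star(\cdot)$ and $\iota_i$ act on sequences entry by entry and on realizers through their values.

\begin{definition}\label{def:realize}
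Let $\varphi$ be as in~\eqref{eq:formula}. We define two relations by recursion on~$\varphi$. All valuations, realizers and functionals in these relations are required to be computable.

(a) For $|e|\geq j$, a \emph{$j$-test} for $\varphi[e]$ is a pair $(v,\mathbf r)$ with $|v|\geq j$ such that $A[e,v]$ is pending at stage $j$ and we have $r_l\Vdash_j\chi_l[e,v]$ for all~$l$. For $|e|\geq k$, we write $r\Vdash_k\varphi[e]$ if $r(v,\mathbf r)$ has length at least $j$ for every $j\leq k$ and every $j$-test $(v,\mathbf r)$.

(b) For $u\in\Q^{\leq\omega}$ and $X\subseteq\Q$, we write $u\lhd X$ if $u$ is a strictly descending sequence in~$X$. For a realizer $r$ and a functional~$x$, we write $r\lhd x$ if $r(v,\mathbf r)\lhd x(y)$ holds for all $v,\mathbf r$ and $y$ with $r_1,\ldots,r_p\lhd y$.
\end{definition}

Informally, a realizer must keep producing output for as long as its formula seems to be refuted. The relation $\Vdash$ concerns only the length of the output, while $\lhd$ concerns only its entries. Due to the restriction to computable objects, both relations are arithmetical for each fixed formula. The inductions below are thus available in~$\aca$.

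\begin{lemma}[$\aca$]\label{lem:basic}
(a) The relation $r\Vdash_k\varphi[e]$ depends only on the first $k$ entries of the sequences in~$e$. It implies $r\Vdash_j\varphi[e]$ for $j\leq k$ as well as $q\star r\Vdash_k\varphi[e]$.

(b) From $r\lhd x$ we get $q\star r\lhd q\star x$, and also $r\lhd x'$ for any $x'\supseteq x$.

(c) If $\varphi$ has level at most~$n$, then $r\lhd x$ implies $r\lhd\pr xn$.
\end{lemma}
\begin{proof}
Parts (a) and (b) follow directly from the definition, by induction on~$\varphi$. For~(c), first assume $p=0$. Taking $y=0$, we get $r(v)\lhd x(0)$, which suffices. For $p>0$, the induction hypothesis turns $\mathbf r\lhd y$ into $\mathbf r\lhd\pr y{n-1}$. Hence we have $r(v,\mathbf r)\lhd x(\pr y{n-1})=\pr xn(y)$.
\end{proof}

\begin{definition}
A sentence $\varphi$ is \emph{bounded by} a computable functional $x$ if there is a computable realizer $r$ for which $\aca$ proves $r\lhd x$ and $\forall k\,(r\Vdash_k\varphi)$.
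\end{definition}

We end this section with a version of Girard's theorem that the notion of dilator is $\Pi^1_2$-complete.

\begin{lemma}[$\aca$]\label{lem:dilator}
Consider $H=\forall\mathbf f\,(\forall\mathbf v\,B\to\bot)$, where $B$ is an atom and the function variable $Z$ is the only free variable. There are a uniformly computable family of functionals $D_\zeta\in\D_1$ and one of realizers~$h_\zeta$, both monotone in the finite sequence~$\zeta$, with
\begin{equation*}
h_\zeta\Vdash_{|\zeta|}H[\zeta]\qquad\text{and}\qquad h_\zeta\lhd D_\zeta.
\end{equation*}
If $H(Z)$ is true, then $D_Z=\bigcup_kD_{Z\res k}$ represents a dilator.
\end{lemma}
\begin{proof}
A node of height $j\geq1$ consists of $j$ and a valuation of $\mathbf v$ in which all sequences have length~$j$. A node extends another if it has greater height and restricts to it. Fix a computable enumeration $v_1,v_2,\ldots$ of all nodes such that the height $j_i$ of $v_i$ is at most~$i$.

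For a linear order~$X$, let $D_Z(X)$ consist of the sequences $\langle(\mathbf f(i-1),\xi_i)\mid1\leq i\leq k\rangle$ with $k\geq1$, numbers $\mathbf f(i-1)$ and elements $\xi_i\in1+X$ that satisfy two conditions. First, we have $\xi_i\in X$ precisely if $B[Z,\mathbf f,v_i]$ is pending at stage~$j_i$. Secondly, we have $\xi_{i'}<\xi_i$ whenever both lie in $X$ and $v_{i'}$ extends~$v_i$. We compare entries lexicographically and equip $D_Z(X)$ with the Kleene-Brouwer order. With embeddings acting on the~$\xi_i$, this is a predilator.

Assume that $X$ is well-ordered while $D_Z(X)$ is not. Then the tree has an infinite branch, which determines functions~$\mathbf f$. If $H(Z)$ holds, there are values of $\mathbf v$ for which $B$ is false. The $\xi_i$ at their restrictions form an infinite descending sequence in~$X$, which is impossible.

To represent~$D_Z$, we computably embed the Kleene-Brouwer order of all finite sequences with entries of the given form (for $X=\Q$) into~$\Q$. Whether a sequence of length $k$ lies in $D_Z(X)$ depends only on $Z\res k$. Let $D_\zeta$ be given by the sequences of length at most~$|\zeta|$. The value $h_\zeta(\mathbf f,w)$ lists the sequences of length $k=1,\ldots,|\zeta|$ in which $\xi_i$ is the $j_i$-th entry of $w(v_i)$ whenever $B$ is pending. It stops if a required entry of $\mathbf f$ or $w(v_i)$ is missing. On a $j$-test with $j\leq|\zeta|$, nothing is missing for $k\leq j$. For $w\lhd y$, the listed sequences lie in $D_\zeta(y)$, because $w$ is monotone and its values descend in~$y(0)$. Each extends the previous one, so that they descend in the Kleene-Brouwer order.
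\end{proof}

\section{Bounding Derivations by $\K$}\label{sect:bounding}

In this section, we show that each inference can be paid for by one summand of $\K(D,x)$. We first treat finite derivations and then the construction of chains.

Write $\overline k=\langle k-1,\ldots,0\rangle$ and $\cat$ for concatenation. The two parts of the summand with index $c$ are addressed by
\begin{equation*}
\call_c(u)=c\star(0\star u)\qquad\text{and}\qquad\wait_c(k)=c\star(1\star\overline k).
\end{equation*}
For $c\in D(0)$, we have $\wait_c(k)\lhd\K(D,x)$ and
\begin{equation}\label{eq:call}
r\lhd x\ \text{ and }\ \mathbf z\lhd\lambda y.\,\K(D^y\res c,x+y)\quad\Rightarrow\quad\call_c(r(v,\mathbf z))\lhd\K(D,x).
\end{equation}
A finite descending sequence in this summand can be continued by any descending sequence in $\K(D\res c,x)$. In the context of a derivation, valuations are defined on all variables that occur in it. Where nothing else is specified, the value is zero or the infinite zero sequence.

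\begin{lemma}\label{lem:sound}
Let $d$ be a derivation of $\Gamma\Rightarrow\Delta$ with height~$k$, and let $c_1<\ldots<c_k$ be rationals. There is a computable continuous map $R_d$ such that $\aca$ proves:
\begin{enumerate}[label=(\alph*)]
\item If we have $|e|\geq j$ and $\mathbf r\Vdash_j\Gamma[e]$ and all atoms of $\Delta[e]$ are pending at stage~$j$, then $R_d(e,\mathbf r)$ has length at least~$j$.
\item If we have $\mathbf r\lhd x$ and $c_1,\ldots,c_k\in D(0)$, then we have $R_d(e,\mathbf r)\lhd\K(D,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on~$d$. Suppose that the last inference has principal formula~$\varphi$, terms $\mathbf t$ and subderivations $d_1,\ldots,d_p$. Writing $r_\varphi$ for the component of $\mathbf r$ that belongs to~$\varphi$, we put
\begin{equation}\label{eq:run}
\begin{aligned}
R_d(e,\mathbf r)&=\call_{c_k}\big(r_\varphi(\mathbf t[e],z_1,\ldots,z_p)\big),\\
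z_l(v,\mathbf r')&=R_{d_l}\big((e,v),(0\star\mathbf r,1\star\mathbf r')\big).
\end{aligned}
\end{equation}
For (a), let $(v,\mathbf r')$ be an $i$-test for $\chi_l(\mathbf t)[e]$ with $i\leq j$. Then the assumptions of~(a) hold for $d_l$ at stage~$i$, so that $z_l(v,\mathbf r')$ has length at least~$i$. We thus have $z_l\Vdash_j\chi_l(\mathbf t)[e]$. As $A(\mathbf t)$ lies in~$\Delta$, the arguments of $r_\varphi$ form a $j$-test.

For (b), assume $\mathbf r'\lhd y$. We get $0\star\mathbf r,1\star\mathbf r'\lhd x+y$ and $c_1,\ldots,c_{k-1}\in(D^y\res c_k)(0)$. So the induction hypothesis yields $z_l(v,\mathbf r')\lhd\K(D^y\res c_k,x+y)$. Now apply~\eqref{eq:call}.
\end{proof}

\begin{corollary}\label{cor:logic}
All valid sentences and all axioms of $\Ba$ are bounded by~$\LL^m$.
\end{corollary}
\begin{proof}
The rationals $c_i=\langle\langle1,0\rangle,i\rangle$ lie in $D^*(0)$ for every~$D$. For a valid sentence $\forall\mathbf v(\Gamma\to A)$, we can thus take the realizer $R_d$ for a derivation $d$ of $\Gamma\Rightarrow A,\bot$.

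To treat~$\Ba$, note that an atom which is verified at a stage $i\leq t$ is realized by $\wait_{c_0}(t)$ at all stages. We also have $\wait_{c_0}(t)\lhd\lambda y.\,\K((D^*)^y\res c_1,x+y)$ for all $D$ and~$x$. Due to~\eqref{eq:call}, the following two realizers will thus satisfy $r\lhd\LL^m$.

For (B1), the value $r(v,\mathbf r)$ begins with $\wait_{c_2}(t)$. If we have $|v|\geq t$ and some $L_l$ is false, we take the least such~$l$. We then append $\call_{c_1}(r_l)$ if $L_l$ is an atom and $\call_{c_1}(r_l(\wait_{c_0}(t)))$ if it is a negation. On a $j$-test with $j\leq t$, the first part is long enough. For $j>t$, some $L_l$ is false since $A$ is pending, and the second part has length at least~$j$.

For (B2), the value $r(v,r_1,r_2)$ copies $\call_{c_2}(r_1)$, where the $l$-th entry is only copied if we have $|v|\geq l$ and $A$ is pending at stage~$l$. If $A$ is first verified at a stage $i\leq|v|$ and the entries with $1\leq l<i$ have been copied, we append $\call_{c_1}(r_2((i,\mathbf f\res i),\wait_{c_0}(i)))$. On a $j$-test, $r_1$ supplies all entries that are requested up to stage~$j$. So either $j$ entries are copied, or the second part is appended and has length at least~$j$.
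\end{proof}

We now express Definition~\ref{def:chain} in~$\mathcal L$. Consider formulas $\psi(s,g)$ and
\begin{equation*}
W(s,g,g')=\forall\mathbf v\,(\Xi\to B),
\end{equation*}
possibly with parameters. We always assume that the final atom of $\psi$ is verified at stage zero when $s$ is empty. Then $\psi(\langle\rangle,g)$ is realized by the empty realizer. This can be arranged by adding a disjunct to the atom, which changes neither the level nor the meaning of an invariant. Put
\begin{align*}
N(s,g)&=\forall k,g'\,\big(W(s*k,g,g')\to\psi(s*k,g')\to\bot\big),\\
S&=\forall s,g\,\big(\psi(s,g)\to N(s,g)\to\bot\big).
\end{align*}
So $S$ says that $\psi$ is an invariant for~$W$. Let $C$ be the universal closure of the tautology
\begin{equation*}
W(s,g,g')\to\psi(s,g')\to\big(W(s,g,g')\to\psi(s,g')\to\bot\big)\to\bot.
\end{equation*}
Next, let $B'$ be the atom with additional variables $i,a,f$ that is not verified before stage $i+1$, and that is verified at stage $i+1+l$ precisely if
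\begin{equation*}
B\text{ is verified at stage }l\quad\text{or}\quad s\neq a\res(i+1)\quad\text{or}\quad g\res l\neq(f)_i\res l\quad\text{or}\quad g'\res l\neq(f)_{i+1}\res l.
\end{equation*}
By our coding of sequences, this depends only on the first $i+1+l$ values of the functions involved. When $g$ and $g'$ do not occur in~$W$, we omit the last two disjuncts. Finally, put
\begin{equation*}
W'=\forall i,s,g,g',\mathbf v\,(\Xi\to B')\qquad\text{and}\qquad H=\forall a,f\,(W'\to\bot).
\end{equation*}
Over $\aca$, the formula $H$ says that there is no $W$-chain. This holds over $\Ba$ when $g$ and $g'$ do not occur in~$W$. The level of $H$ exceeds that of $W$ by one.

The following is the central step of the paper. A realizer for $H$ will serve as a clock, which releases new summands of $\K$ whenever the chain is extended.

\begin{theorem}\label{thm:chain}
Let $\Gamma$ be a finite list of formulas that contains $C$ and entails~$S$. There is a computable continuous map $R$ such that $\aca$ proves:
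\begin{enumerate}[label=(\alph*)]
\item Given $|e|\geq j$ and $\mathbf r\Vdash_j\Gamma[e]$ as well as $h\Vdash_jH[e]$, the sequence $R(e,\mathbf r,h)$ has length at least~$j$.
\item Given $\mathbf r\lhd x$ and $h\lhd D$, we have $R(e,\mathbf r,h)\lhd\K(D^*,x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $s$ and $g$ are not free in~$\Gamma$. By Lemma~\ref{lem:complete}, there is a derivation $d$ of $\Gamma,\psi(s,g),N(s,g)\Rightarrow\bot$. Its fresh variables are chosen to differ from $s,g$ and the parameters. We will run $d$ as in~\eqref{eq:run}, but without a realizer for $N(s,g)$. When this formula is principal, we restart $d$ one step further along the chain. The argument $h$ is suppressed in our notation.

A state of length $\ell$ is a tuple $\sigma=(s,g_0,\ldots,g_\ell,w_0,\ldots,w_{\ell-1})$ with $|s|=\ell$, sequences $g_i\in\N^{\leq\omega}$ and realizers $w_i$ for~$W$. For $i\geq\ell$, let $w_i$ be empty. We obtain a realizer $w_\sigma$ for $W'$ by setting
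\begin{equation*}
w_\sigma\big((i,\hat s,\hat g,\hat g',v),\mathbf r'\big)=\big(1\star\overline{i+1}\big)\cat\big(0\star w_i(v,\mathbf r')\big).
\end{equation*}
Let $f_\sigma$ be the sequence of length $\ell$ that codes the $g_i\res(\ell-i)$ for $i<\ell$. For $\ell=0$, we put $q_\sigma=\langle1,0\rangle$. For $\ell>0$, we put $q_\sigma=\langle0,q\rangle$, where $q$ is the $\ell$-th entry of
\begin{equation*}
u_\sigma=h\big((s,f_\sigma),w_\sigma\big).
\end{equation*}
If $u_\sigma$ or some $g_i$ is too short, $q_\sigma$ is undefined. Let us abbreviate $c^\sigma_i=\langle q_\sigma,i\rangle$.

For the subderivations $d'$ of~$d$, we define sequences $R_{d'}(e,\mathbf r,\sigma,\nu)$ as the least solution of the following equations. Here $\mathbf r$ has a component for each formula on the left of the end sequent, except for $N(s,g)$. The number $\nu$ counts the shifts that have been made. If $q_\sigma$ is undefined, the value is empty. Otherwise, let $k$ be the height of~$d'$. If the principal formula is not $N(s,g)$, we use~\eqref{eq:run} with $c_k=c^\sigma_k$, where the $R_{d_l}$ receive $\sigma$ and $\nu+1$ as additional arguments. Now assume that $N(s,g)$ is principal, instantiated with $t$ and~$g'$. We define $z_1$ and $z_2$ from the two subderivations in the same way as before. Then we set
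\begin{align*}
R_{d'}(e,\mathbf r,\sigma,\nu)&=\call_{c^\sigma_k}\big(r_C(v_0,z_1,z_2,z_3)\big),\\
z_3(w,r)&=\wait_{c^\sigma_0}(\ell+1)\cat R_d\big(e',(0\star\mathbf r_\Gamma,1\star r),\sigma',\nu+1\big).
\end{align*}
Here $v_0$ consists of the values of $s*t,g,g'$ and the parameters under~$e$. The tuple $\mathbf r_\Gamma$ is the part of $\mathbf r$ that belongs to~$\Gamma$. The valuation $e'$ arises from $e$ when $s$ and $g$ receive the values of $s*t$ and~$g'$. The state $\sigma'$ extends $\sigma$ by $t[e]$, by $g_{\ell+1}=g'[e]$ and by $w_\ell=\iota_\nu(w)$. All these operations are computable and continuous.

Let $\sigma_0$ be the state of length zero in which $g_0$ is the infinite zero sequence. We define $R(e,\mathbf r,h)$ as the value of $R_d$ for $\sigma_0$ and $\nu=0$, where $s$ and $g$ have values $\langle\rangle$ and $g_0$ and where $\psi(s,g)$ has the empty realizer.

(a) Call $\sigma$ sound at stage $j$ if all $g_i$ have length at least $j$ and we have
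\begin{equation*}
w_i\Vdash_jW(s\res(i+1),g_i,g_{i+1})\quad\text{for all }i<\ell.
\end{equation*}
We first show that $q_\sigma$ is defined if $\sigma$ is sound at stage $\ell$ and we have $h\Vdash_\ell H[e]$. It suffices to prove $w_\sigma\Vdash_\ell W'$ for $a=s$ and $f=f_\sigma$, since the arguments of $h$ will then form an $\ell$-test. So let $((i,\hat s,\hat g,\hat g',v),\mathbf r')$ be a $j$-test for $W'$ with $j\leq\ell$. For $j\leq i+1$, the first part of $w_\sigma$ is long enough. Otherwise we have $j=i+1+l$ and $i<\ell$. As $B'$ is pending at stage~$j$, the atom $B$ is pending at stage~$l$, we have $\hat s=s\res(i+1)$, and $\hat g,\hat g'$ agree with $g_i,g_{i+1}$ on the first $l$ entries. By Lemma~\ref{lem:basic}(a), the pair $(v,\mathbf r')$ is an $l$-test for $W(s\res(i+1),g_i,g_{i+1})$. Hence $w_i$ supplies the remaining $l$ entries.

We now claim that $R_{d'}(e,\mathbf r,\sigma,\nu)$ has length at least $j$ under the following assumptions:
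\begin{itemize}
\item the assumptions of Lemma~\ref{lem:sound}(a) hold for~$d'$, with $N(s,g)$ left out,
\item we have $h\Vdash_jH[e]$, the state $\sigma$ is sound at stage~$j$, and $q_\sigma$ is defined,
\item the variables $s$ and $g$ have the values $s$ and $g_\ell$ from~$\sigma$.
\end{itemize}
The proof is by induction on $\max(j-\ell,0)$ with a side induction on~$d'$. The $z_l$ that come from subderivations are treated as in Lemma~\ref{lem:sound}. It remains to show that $z_3$ realizes the third premise of $C$ at stage~$j$. Let $(w,r)$ be an $i$-test for it, with $i\leq j$. If we have $i\leq\ell+1$, the first part of $z_3(w,r)$ is long enough. Otherwise $\sigma'$ is sound at stage $i>\ell+1$, so that $q_{\sigma'}$ is defined. Our assumptions then hold for the call of $R_d$ at stage~$i$. In view of $i-(\ell+1)<j-\ell$, the main induction hypothesis shows that this call has length at least~$i$. This proves the claim, and (a) is the case of~$\sigma_0$.

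(b) Fix $h\lhd D$. For computable functionals $y_0,\ldots,y_{\nu-1}$, we put
\begin{equation*}
Y=\textstyle\bigcup_{i<\nu}\iota_i(y_i)\qquad\text{and}\qquad E=(D^*)^{y_0\cdots y_{\nu-1}}.
\end{equation*}
Assume that $q_\sigma$ is defined and that we have $w_i\lhd Y$ for all $i<\ell$. We claim that any $x$ and any $d'$ of height $k$ validate
\begin{equation}\label{eq:invariant}
\mathbf r\lhd x\quad\Rightarrow\quad R_{d'}(e,\mathbf r,\sigma,\nu)\lhd\K(E\res c^\sigma_{k+1},x).
\end{equation}
It suffices to prove this for the finite approximations to the least solution, which we do by induction. We have $w_\sigma\lhd Y+\omega$ and hence $u_\sigma\lhd D(Y+\omega)$. By~\eqref{eq:shifts}, all $c^\sigma_i$ thus lie in $D^*(Y)=E(0)$. In view of~\eqref{eq:call}, we only need to show
\begin{equation*}
z_l\lhd\lambda y.\,\K(E^y\res c^\sigma_k,x+y).
\end{equation*}
So suppose that the realizer arguments of $z_l$ are $\lhd\,y$. We put $y_\nu=y$, which replaces $E$ by $E^y$ and $Y$ by $Y'=Y\cup\iota_\nu(y)$. If $z_l$ comes from a subderivation, we can conclude by the induction hypothesis. For the additional realizer~$z_3$, we have $w_\ell=\iota_\nu(w)\lhd Y'$. The first part of $z_3(w,r)$ lies in the summand with index $c^\sigma_0<c^\sigma_k$. If $q_{\sigma'}$ is undefined, the second part is empty. Otherwise, the induction hypothesis shows that it descends in $\K(E^y\res c^{\sigma'}_{k'+1},x+y)$, where $k'$ is the height of~$d$. It remains to see that $c^{\sigma'}_{k'+1}$ lies below~$c^\sigma_0$, which reduces to $q_{\sigma'}<q_\sigma$. This is immediate for $\ell=0$. For $\ell>0$, note that the arguments of $h$ increase when we pass from $\sigma$ to~$\sigma'$. So $u_{\sigma'}$ extends~$u_\sigma$. Due to $u_{\sigma'}\lhd D(Y'+\omega)$, its entry with number $\ell+1$ lies below the one with number~$\ell$. This proves~\eqref{eq:invariant}, and (b) is the case of $\sigma_0$ and $\nu=0$.
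\end{proof}

\begin{corollary}\label{cor:chain}
If $W$ has level below~$m$, then the universal closure of
\begin{equation}\label{eq:chain-axiom}
C\to S\to H\to\bot
\end{equation}
is bounded by~$\LL^m$.
\end{corollary}
\begin{proof}
Take the map $R$ for $\Gamma=(C,S)$ as the realizer. Given $\mathbf r,h\lhd x$, we get $h\lhd\pr xm$ by Lemma~\ref{lem:basic}(c). So the output descends in $\K(\pr xm^*,x)=\LL^m(x)$.
\end{proof}

\section{From Well-Foundedness to Reflection}\label{sect:main}

In this section, we combine the previous results to prove the theorems from the introduction. We first isolate the properties of $\LL_n$ that are needed.

\begin{definition}\label{def:represent}
Let $n\geq2$. Consider a theory $T=\aca+\theta$ that proves $\Pi^1_1$-comprehension, where $\theta$ is a true $\Pi^1_{n+2}$-sentence. A computable $x\in\D_{n+1}$ \emph{captures} $T$ if the following holds:
\begin{enumerate}[label=(\roman*)]
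\item $T$ proves that $x$ is total,
\item each valid sentence of level at most $n+1$ is bounded by~$x$,
\item the sentences that are bounded by $x$ entail~$T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:general}
Assume that $x$ captures~$T$.

(a) Provably in $\aca$, every set lies in a $\beta$-model of $T$ precisely if $\K(D,x)$ is well-founded for every dilator~$D$.

(b) The proof-theoretic ordinal of $T$ is the order type of $\K(\omega,x)$.
\end{theorem}
\begin{proof}
(a) The forward direction holds by condition~(i) and Proposition~\ref{prop:total}(b). For the converse, apply Lemma~\ref{lem:henkin} to~$\theta$, with $m=1$ and with $n+1$ in place of~$n$. We can write the resulting $W$ and $\psi$ as formulas of levels $0$ and $n-1$, with a function parameter~$Z$. Then $C$ has level $n+1$, and $T$ proves~$S$. By (ii), (iii) and compactness, we find a finite list $\Gamma$ of sentences bounded by $x$ that contains $C$ and entails~$S$. Let $\mathbf r$ be the corresponding realizers, and take $R$ from Theorem~\ref{thm:chain}.

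We now argue in~$\aca$. Assume that $Z$ lies in no $\beta$-model of~$T$. Then there is no $W$-chain, so that $H(Z)$ is true. Lemma~\ref{lem:dilator} yields a dilator $D_Z$ and realizers~$h_\zeta$. Consider
\begin{equation*}
u_k=R(Z\res k,\mathbf r,h_{Z\res k}).
\end{equation*}
By Theorem~\ref{thm:chain}, this sequence has length at least $k$ and descends in
\begin{equation*}
\K(D_{Z\res k}^*,x)\subseteq\K(D_Z^*,x).
\end{equation*}
As $R$ is monotone, $u_{k+1}$ extends~$u_k$. The union of the $u_k$ shows that $\K(D,x)$ is ill-founded for the dilator $D=D_Z^*$.

(b) The orders $\K(k,x)$ for $k\in\N$ are initial segments that exhaust $\K(\omega,x)$. Each of them is well-founded provably in~$T$, by Proposition~\ref{prop:total}(a). It becomes a primitive recursive order when we pair each element with the stage at which it is first enumerated. This yields one inequality.

Now assume that $T$ proves the well-foundedness of a primitive recursive well order~$\prec$. Let $A(a)$ be the atom that is verified at stage $i$ if $a\res i$ is not $\prec$-descending. By~(iii) and Lemma~\ref{lem:complete}, there is a derivation $d$ of $\Gamma\Rightarrow A(a),\bot$ for sentences $\Gamma$ that are bounded by~$x$, say with realizers~$\mathbf r$. Apply Lemma~\ref{lem:sound} with $c_i=i$ and $D=\omega$. For each $\prec$-descending sequence $s$ of length $j\geq1$, we learn that $R_d(s,\mathbf r)$ descends in $\K(\omega,x)$ and has a $j$-th entry~$o(s)$. Since $R_d$ is monotone, we get $o(s')<o(s)$ when $s'$ is a descending sequence that properly extends~$s$. By induction on~$o(s)$, the rank of the last entry of $s$ in $\prec$ is at most the rank of $o(s)$ in $\K(\omega,x)$. This gives the other inequality.
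\end{proof}

\begin{proposition}\label{prop:captures}
For $1\leq m<n$, the functional $\LL^m_n$ captures~$\Rf^m_n$.
\end{proposition}
\begin{proof}
Condition~(i) is Corollary~\ref{cor:total}. By Lemma~\ref{lem:basic}(c), a sentence of level at most $n+1$ is bounded by $\LL^m_n$ if it is bounded by~$\LL^m$. So Corollary~\ref{cor:logic} yields condition~(ii) and shows that the axioms of $\Ba$ are bounded by~$\LL^m_n$. By Corollary~\ref{cor:chain}, the same holds for the closure of~\eqref{eq:chain-axiom} when $W$ and $\psi$ have levels at most $m-1$ and $n-2$, respectively. Indeed, $C$ and $S$ then have level at most~$n$. It remains to derive $\Rf^m_n$ from these sentences.

We begin with $\aca$. Let $\xi(i,k)$ be a $\Pi^0_1$-formula with parameters, and assume $\forall i\exists k\,\xi(i,k)$. Over~$\Ba$, we can write $\forall i<|s|\,\xi(i,s(i))$ as a formula of level zero. Take this formula for both $W$ and~$\psi$. Then $S$ holds, so that \eqref{eq:chain-axiom} provides a function $a$ with $\forall i\,\xi(i,a(i))$. In particular, let $\xi(i,k)$ say that a given atom $A(i)$ is never verified (for $k=0$) or is verified at stage $k-1$ (for $k>0$). Then the zero set of $a$ is $\{i\mid\neg A(i)\}$. By iteration, we get arithmetical comprehension. The same choice principle turns total graphs into functions. Induction for the zero set of $f$ up to $k$ is a primitive recursive fact about $f\res(k+1)$, which is available in~$\Ba$.

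Over $\aca$, all $\Pi^1_m$- and $\Pi^1_{n-1}$-formulas can be written with levels $m-1$ and $n-2$. So our sentences yield the assumption of Corollary~\ref{cor:chain-reflection}, and hence~$\Rf^m_n$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $1\leq m<n$. Over $\aca$, the functor $\J^m_n$ is total precisely if every set lies in a $\beta$-model of~$\Rf^m_n$. The proof-theoretic ordinal of $\Rf^m_n$ is the order type of $\J^m_n(\omega)$. In particular, this applies to $\J^{n-1}_n$ and $\Sigma^1_n\text{-}\mathsf{DC}_0$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:general} and Proposition~\ref{prop:captures}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:ordinal} follow from the case $m=1$, by Lemma~\ref{lem:set-theory}. Note that $\Rf_n$ does not include induction or foundation for arbitrary formulas. For $\kpi$ with $\Pi_n$-reflection at a fixed~$n$, our results only place the ordinal between the order types of $\J_n(\omega)$ and $\J_{n+1}(\omega)$. For the theories of dependent choice together with full bar induction, an analysis by collapsing functions has been given by T.~Arai~\cite{arai-collection}.

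To conclude, we show how a principle between two levels of reflection is obtained by nesting~$\K$.

\begin{remark}\label{rmk:mahlo}
Let $\mathsf M$ extend $\aca$ by the $\Pi^1_4$-sentence which says that each true $\Pi^1_3$-statement holds in a $\beta$-model of $\Rf_2$ that contains its parameter. We claim that $\mathsf M$ is captured by
\begin{equation*}
\mathbb M=\LL_2+\big\lfloor\lambda y.\,\K(\pr y1^*,\LL_2+y)\big\rfloor_3.
\end{equation*}
To see that $\mathsf M$ proves the totality of~$\mathbb M$, reflect the totality of $y\in\D_2$ to a $\beta$-model of~$\Rf_2$, and use Corollary~\ref{cor:total} and Proposition~\ref{prop:total}(b). Any sentence that is bounded by one of the two summands is bounded by~$\mathbb M$, due to Lemma~\ref{lem:basic}. The first summand thus accounts for condition~(ii) of Definition~\ref{def:represent} and for the axioms of~$\Rf_2$.

Now let $\pi(Z)$ be a universal $\Pi^1_3$-formula, written with level two. Apply Lemma~\ref{lem:henkin} to the conjunction of $\pi(Z)$ and the $\Pi^1_4$-axiom of~$\Rf_2$. There is a finite list $\Gamma_0$ of sentences bounded by $\LL_2$ such that $\Gamma_0,\pi$ contains $C$ and entails~$S$. If $\mathbf r$ realizes~$\Gamma_0$, the map
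\begin{equation*}
(e,r,h)\mapsto R\big(e,(0\star\mathbf r,1\star r),h\big)
\end{equation*}
from Theorem~\ref{thm:chain} shows that $\forall Z(\pi\to H\to\bot)$ is bounded by the second summand. This sentence entails $\mathsf M$ over~$\aca$, which proves the claim.

As in Lemma~\ref{lem:set-theory}, the existence of $\beta$-models of $\mathsf M$ corresponds to that of transitive models of~$\kpm$. By Theorem~\ref{thm:general}, every set thus lies in a transitive model of $\kpm$ precisely if $\K(D,\mathbb M)$ is well-founded for every dilator~$D$, provably in~$\atrs$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{afw} J.~P.~Aguilera, A.~Freund and A.~Weiermann, \emph{Induction on dilators and Bachmann-Howard fixed points}, 2024, arXiv:2412.13051.

\bibitem{appel-mcallester} A.~W.~Appel and D.~McAllester, \emph{An indexed model of recursive types for foundational proof-carrying code}, ACM Trans. Program. Lang. Syst. \textbf{23} (2001), 657--683.

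\bibitem{arai} T.~Arai, \emph{A simplified ordinal analysis of first-order reflection}, J. Symb. Log. \textbf{85} (2020), 1163--1185.

\bibitem{arai-collection} T.~Arai, \emph{An ordinal analysis of $\Pi_N$-collection}, 2023, arXiv:2311.12459.

\bibitem{bbc} S.~Berardi, M.~Bezem and T.~Coquand, \emph{On the computational content of the axiom of choice}, J. Symb. Log. \textbf{63} (1998), 600--622.

\bibitem{freund-bh} A.~Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering principle}, Adv. Math. \textbf{355} (2019), article 106767.

\bibitem{freund-computable} A.~Freund, \emph{Computable aspects of the Bachmann-Howard principle}, J. Math. Log. \textbf{20} (2020), article 2050006.

\bibitem{freund-reflection} A.~Freund, \emph{Set-theoretic reflection is equivalent to induction over well-founded classes}, Proc. Amer. Math. Soc. \textbf{148} (2020), arXiv:1909.00677.

\bibitem{freund-rathjen} A.~Freund and M.~Rathjen, \emph{Well ordering principles for iterated $\Pi^1_1$-comprehension}, Selecta Math. \textbf{29} (2023), article 76.

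\bibitem{girard} J.-Y.~Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Ann. Math. Logic \textbf{21} (1981), 75--219.

\bibitem{girard-vauzeilles} J.-Y.~Girard and J.~Vauzeilles, \emph{Les premiers r\'ecursivement inaccessible et Mahlo et la th\'eorie des dilatateurs}, Arch. Math. Logik Grundlag. \textbf{24} (1984), 167--191.

\bibitem{howard} W.~A.~Howard, \emph{Ordinal analysis of bar recursion of type zero}, Compositio Math. \textbf{42} (1981), 105--119.

\bibitem{jaeger-pohlers} G.~J\"ager and W.~Pohlers, \emph{Eine beweistheoretische Untersuchung von $(\Delta^1_2\text{-CA})+(\text{BI})$ und verwandter Systeme}, Sitzungsber. Bayer. Akad. Wiss., Math.-Natur. Kl. (1982), 1--28.

\bibitem{jeon} H.~Jeon, \emph{Dilator-based analysis of $\mathsf{KP}$}, 2026, arXiv:2608.29157.

\bibitem{krivine} J.-L.~Krivine, \emph{Realizability in classical logic}, Panor. Synth\`eses \textbf{27} (2009), 197--229.

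\bibitem{paepp-J} P.~P\"appinghaus, \emph{Rekursion \"uber Dilatoren und die Bachmann-Hierarchie}, Arch. Math. Logic \textbf{28} (1989), 57--73.

\bibitem{paepp-T} P.~P\"appinghaus, \emph{Ptykes in G\"odels T und definierbare Ordinalzahlen}, Arch. Math. Logic \textbf{28} (1989), 119--141.

\bibitem{rathjen-kpm} M.~Rathjen, \emph{Proof-theoretic analysis of KPM}, Arch. Math. Logic \textbf{30} (1991), 377--403.

\bibitem{rathjen-reflection} M.~Rathjen, \emph{Proof theory of reflection}, Ann. Pure Appl. Logic \textbf{68} (1994), 181--224.

\bibitem{rathjen-advances} M.~Rathjen, \emph{Recent advances in ordinal analysis: $\Pi^1_2$-CA and related systems}, Bull. Symb. Log. \textbf{1} (1995), 468--485.

\bibitem{rathjen-wop} M.~Rathjen, \emph{Well-ordering principles in proof theory and reverse mathematics}, 2020, arXiv:2010.12453.

\bibitem{richter-aczel} W.~Richter and P.~Aczel, \emph{Inductive definitions and reflecting properties of admissible ordinals}, Generalized Recursion Theory, North-Holland, 1974, pp.~301--381.

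\bibitem{scott} D.~Scott, \emph{Continuous lattices}, Toposes, Algebraic Geometry and Logic, Lecture Notes in Math., vol.~274, Springer, 1972, pp.~97--136.

\bibitem{simpson} S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{spector} C.~Spector, \emph{Provably recursive functionals of analysis}, Recursive Function Theory, Proc. Sympos. Pure Math., vol.~5, Amer. Math. Soc., 1962, pp.~1--27.

\bibitem{stegert} J.-C.~Stegert, \emph{Ordinal proof theory of Kripke-Platek set theory augmented by strong reflection principles}, PhD thesis, University of M\"unster, 2010.

\bibitem{domains} V.~Stoltenberg-Hansen, I.~Lindstr\"om and E.~R.~Griffor, \emph{Mathematical theory of domains}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
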